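\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{numpar}
  {\par\smallskip\refstepcounter{theorem}\textbf{(\thetheorem)}}
  {\par\smallskip}

\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Kbar}{\overline{\mathcal{K}}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Def}{\operatorname{Def}}

\begin{document}

\title{Smooth Limits of Curves on K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14J28, 14H10, 14B07}

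\begin{abstract}
\textbf{Theorem.} \textit{A smooth curve $C$ of genus $\geq 2$ on a del
Pezzo surface $X$ is a limit of curves lying on K3 surfaces whenever
$-K_X\cdot C\leq 2K_X^2+9$.}

\textbf{Corollary.} \textit{All smooth plane curves of degree $d\geq 4$
are such limits if and only if $d\leq 9$.}

This holds although no smooth plane curve of degree $\geq 7$ lies on a
K3 surface. The proof places a general such $C$ on a surface with trivial
dualizing sheaf and one cusp singularity, and then smooths the pair.

\textbf{Theorem.} \textit{The closure of the K3 locus in $\Mcal_g$
contains the hyperelliptic locus if and only if $g\leq 19$, and the
trigonal locus if and only if $g\leq 17$.}
\end{abstract}

\maketitle

\section*{0. Introduction}

We work over $\Cbb$. Let $\Kcal_g\subset\Mcal_g$ be the set of smooth
curves of genus $g\geq 2$ that lie on a K3 surface. It is constructible,
and
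\begin{equation*}
\dim\Kcal_g\leq g+19, \tag{$*$}
\end{equation*}
since the surfaces have 19 moduli and the curve moves in a
$g$-dimensional linear system \cite{MM}. We call a smooth curve a
\emph{K3 limit} if it belongs to the closure $\Kbar_g$ of $\Kcal_g$ in
$\Mcal_g$. The problem is to decide which curves are K3 limits.

There is one well-known necessary condition. For a curve on a K3 surface,
the Wahl map $\Phi_K:\Lambda^2H^0(K)\to H^0(K^{\otimes3})$ is not
surjective \cite{W1}, \cite{BM}, and this property passes to limits.
Arbarello, Bruno and Sernesi \cite{ABS} proved that the condition is
also sufficient for Brill--Noether--Petri general curves of genus
$\geq 12$.

Their theorem leaves out the most familiar curves with non-surjective
Wahl map: plane curves, curves of low gonality, and complete
intersections on rational surfaces. Much is known about when these curves
lie on a K3 surface. Green and Lazarsfeld \cite{GL} showed that smooth
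plane curves of degree $\geq 7$ never do, and Wahl \cite{W3} treated all
complete intersection curves. But lying on a K3 surface is not a closed
condition, so these results do not decide which of the families lie in
$\Kbar_g$. That is the question answered here.

\begin{theoA}
Let $X$ be a smooth del Pezzo surface of degree $\delta=K_X^2$, and let
$C\subset X$ be a smooth irreducible curve of genus $g\geq2$. Put
$e=-K_X\cdot C$.
\begin{enumerate}
\item[(a)] If $e\leq 2\delta+9$, then $C$ is a K3 limit.
\item[(b)] If $e>2\delta+9$, $\delta\geq2$ and $C$ is ample, then $|C|$
contains a non-empty locally closed set of codimension $e-2\delta-9$
consisting of K3 limits.
\end{enumerate}
\end{theoA}

The pairs $(X,C)$ depend on $g+e+9-2\delta$ parameters. The hypothesis
of (a) says exactly that this number is at most $g+18$. By ($*$), that is
also the largest dimension $\Kbar_g\setminus\Kcal_g$ could have. For
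$X=\Pbb^2$ we obtain:

\begin{theoB}
Every smooth plane curve of degree $4\leq d\leq 9$ is a K3 limit. For
$d\geq 9$, the plane curves that are K3 limits form a set of dimension
exactly $g+18$ in $\Mcal_g$. In particular, the general plane curve of
degree $d\geq 10$ is not a K3 limit.
\end{theoB}

Thus the plane curves of degree 9 form a divisor in $\Kbar_{28}$, and not
one of them lies on a K3 surface. Theorem \ref{th:ci} gives the answer for
complete intersection curves of every multidegree. For curves of low
gonality we prove:

\begin{theoC}
Every hyperelliptic curve of genus $g\geq2$ is a K3 limit if and only if
$g\leq 19$. Every trigonal curve of genus $g\geq3$ is a K3 limit if and
only if $g\leq 17$.
\end{theoC}

We do not describe all of $\Kbar_g$. For instance, in degree $d\geq10$ we
find the dimension of the set of plane K3 limits, but we do not list its
components.

The proofs use a construction of Du Val (see \cite{Ep} and
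\cite[\S3]{W3}). One blows up the intersection of $C$ with an
anticanonical curve $D$ and contracts the transform of $D$. This puts $C$
on a singular surface with trivial dualizing sheaf. K3 limits of this
kind, with a simple elliptic singularity of degree one, appear in
\cite{ABS} and \cite{ABFS}. For a plane curve of degree $d\geq7$ and a
smooth cubic $D$, however, the singularity is simple elliptic of degree
$3d-9\geq12$, and it has no smoothing \cite{P}.

We therefore take $D$ nodal, with its node on $C$ and one branch having
high contact with $C$. The singularity is then a cusp, whose exceptional
cycle gets longer as the contact increases. Once the contact reaches
$e-\delta-10$, the cusp is smoothable by the theorem of
Gross--Hacking--Keel \cite{GHK} and Engel \cite{En}. Nodal anticanonical
curves depend on $\delta-1$ parameters, and we show that this suffices to
obtain contact $\delta-1$ with a general $C$. Comparing the two numbers
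gives the bound in Theorem A.

In \S1 we check that the cusps we need are smoothable. In \S2 we show
that a smoothing of the cusp extends to the surface together with its
curve. Theorem A is proved in \S3. Plane curves and complete intersections
are treated in \S4, and Theorem C is proved in \S5.

\section{Some smoothable cusps}

\begin{numpar}
A \emph{cycle} on a smooth surface is either an irreducible rational curve
$D$ with one node, or a union $D=D_1+\dots+D_n$ of $n\geq2$ smooth
rational curves meeting transversally in a polygon. Its \emph{type} is the
cyclic sequence $(c_1,\dots,c_n)$, where $c_i=-D_i^2$ if $n\geq2$, and
$c_1=2-D^2$ if $n=1$. We write $2^{[k]}$ for a string of $k$ twos.

A \emph{cusp type} is a type with all $c_i\geq2$ and some $c_i\geq3$. A
cycle of cusp type is negative definite. It is the exceptional curve of
the minimal resolution of a cusp singularity. A cusp type and its
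\emph{dual} can be written, respectively, as
\[
(a_1+3,2^{[b_1]},\dots,a_m+3,2^{[b_m]}),\qquad
(2^{[a_1]},b_1+3,\dots,2^{[a_m]},b_m+3),
\]
with $a_i,b_i\geq0$.
\end{numpar}

The following was conjectured by Looijenga \cite{Lo}, who proved its
converse. Cases of small length are due to Friedman and Miranda
\cite{FM}.

\begin{theorem}[\cite{GHK}, \cite{En}]\label{th:ghk}
A cusp singularity is smoothable if the dual of its type is the type of an
anticanonical cycle on a smooth projective rational surface.
\end{theorem}

\begin{numpar}\label{par:moves}
Let $D$ be an anticanonical cycle. If we blow up a node of $D$, the
reduced total transform is again an anticanonical cycle. If we blow up a
smooth point of $D$, the proper transform is one, and the corresponding
entry of the type goes up by 1.

Fix a node of $D$, one of its two branches, and an integer $r\geq1$. Blow
up the node. Then, $r-1$ times, blow up the point where the chosen branch
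meets the newest exceptional curve. Finally blow up a general point of the
last exceptional curve. The node is now replaced by a chain of $r$ curves
of square $-2$. We call this \emph{inserting a chain of length $r$} along
the chosen branch.

If the two branches lie on different components, the square of the chosen
component drops by $r$, and that of the other drops by 1. If $D$ is
irreducible, its square drops by $r+3$.
\end{numpar}

\begin{lemma}\label{lem:cusps}
Cusps of the following types are smoothable:
\begin{enumerate}
\item[(a)] $(c,2^{[k]})$, where $k\geq0$ and $3\leq c\leq k+12$;
\item[(b)] $(g+1,2^{[i+1]},g+1,2^{[j+1]})$, where $g\geq3$,
$i\geq\max(0,g-9)$ and $j\geq\max(0,g-6)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We realize the dual types and apply Theorem \ref{th:ghk}.

(a) The dual is $(2^{[c-3]},k+3)$. Start with a nodal plane cubic. If
$c=3$, blow up $k+10$ of its smooth points. If $c\geq4$, insert a chain of
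length $c-3$. The transform of the cubic then has square $9-c$. Blowing up
$k+12-c$ general points on it lowers the square to $-(k+3)$.

(b) The dual is $(2^{[g-2]},i+4,2^{[g-2]},j+4)$. Start with a line and a
smooth conic meeting transversally in $\Pbb^2$. Insert a chain of length
$g-2$ along the line at one node, and another along the conic at the other
node. The conic now has square $5-g$ and the line has square $2-g$. Since
$i+4\geq g-5$ and $j+4\geq g-2$, further blow-ups at general points of
these two curves give the required type.
\end{proof}

\section{Smoothing a Du Val surface together with its curve}

\begin{numpar}\label{par:adapted}
Let $X$ be a smooth projective rational surface, $D=\sum D_i$ an
anticanonical cycle, and $C\subset X$ a smooth irreducible curve of genus
$g\geq2$. We say that $C$ is \emph{adapted} to $D$ if the following hold:
\begin{enumerate}
\item[(i)] $C$ is transversal to $D$ away from the nodes of $D$;
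\item[(ii)] at each node $p$ that lies on $C$, the curve $C$ is
transversal to one branch of $D$.
\end{enumerate}
In (ii), let $k_p\geq1$ be the intersection number of $C$ with the other
branch. For a node not on $C$, put $k_p=0$.

Attach to $D_i$ the number $C\cdot D_i-D_i^2$, increased by 2 if $D$ is
irreducible. Attach to each node $p$ the string $2^{[k_p]}$. Reading
around the cycle gives a cyclic sequence $\tau(C,D)$.
\end{numpar}

\begin{lemma}\label{lem:blowup}
Suppose $C$ is adapted to $D$. Then there is an iterated blow-up
$\tilde X\to X$ and an anticanonical cycle $\tilde D\subset\tilde X$ of
type $\tau(C,D)$ that is disjoint from the proper transform
$\tilde C\cong C$.
\end{lemma}

\begin{proof}
At a node with $k=k_p\geq1$, blow up $k$ times, following $C$. Each center
is a node of the current cycle. This creates $k-1$ curves of square $-2$
disjoint from $C$, and one curve of square $-1$ that meets $C$
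transversally at a smooth point of the cycle.

The numbers attached to the old components do not change. Indeed, if $D$
is reducible, then $C\cdot D_i$ and $D_i^2$ both drop by $k$ on one branch
and both drop by 1 on the other. If $D$ is irreducible, they drop by $k+1$
and $k+3$, and the correction term 2 disappears.

Now $C$ meets the cycle transversally at smooth points. Blow up all of
them.
\end{proof}

\begin{numpar}\label{par:Y}
Assume that $\tau(C,D)$ is a cusp type. By Grauert's criterion, $\tilde D$
contracts to a cusp $y$ on a normal compact complex surface $Y$. We regard
$C$ as a curve in $Y\setminus\{y\}$. A 2-form $\omega$ with divisor
$-\tilde D$ trivializes the dualizing sheaf of $Y$. Therefore
\[
\omega_Y\cong\Ocal_Y,\qquad C^2=2g-2,\qquad H^1(\Ocal_Y)=0.
\]
The last equality holds because $H^1(\Ocal_Y)$ injects into
$H^1(\Ocal_{\tilde X})$.
\end{numpar}

\begin{lemma}\label{lem:vanish}
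$H^2(Y,\Theta_Y(-\log C))=0$.
\end{lemma}

\begin{proof}
By Serre duality \cite{RR} and normality, the dual space is
\[
\Hom(\Theta_Y(-\log C),\Ocal_Y)=H^0(Y\setminus\{y\},\Omega^1(\log C)).
\]
Let $\alpha$ be an element of it. On a punctured neighborhood of $y$, write
$\alpha$ as the contraction of $\omega$ with a vector field $\theta$. This
field extends over $y$, because $Y$ is normal. It lifts to the minimal
resolution, where it is tangent to the exceptional curve (see \cite{BW}).
Since $\omega$ has simple poles along $\tilde D$, the form $\alpha$ has at
worst logarithmic poles there. Thus
\[
\alpha\in H^0(\tilde X,\Omega^1(\log(\tilde D+\tilde C))).
\]

The residues of $\alpha$ give a linear relation among the cohomology
classes of $\tilde C$ and of the components of $\tilde D$. These classes
are independent: $\tilde D$ is negative definite, and $\tilde C$ is
orthogonal to it and has positive square. So all residues vanish. Then
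$\alpha$ is a holomorphic 1-form on a rational surface, and $\alpha=0$.
\end{proof}

\begin{theorem}\label{th:smooth}
Suppose $C$ is adapted to $D$, and $\tau(C,D)$ is the type of a smoothable
cusp. Then $C$ is a K3 limit.
\end{theorem}

\begin{proof}
Away from $y$, both $Y$ and $C$ are smooth, so deformations of the pair
$(Y,C)$ are locally trivial there. The sheaf of infinitesimal
automorphisms of the pair is $\Theta_Y(-\log C)$. The obstructions to
gluing local deformations therefore lie in $H^2(\Theta_Y(-\log C))$; this
is the usual local-to-global argument (cf. \cite[\S6]{W2}). By Lemma
\ref{lem:vanish}, the map of versal deformation spaces
\[
\Def(Y,C)\to\Def(Y,y)
\]
is smooth. A one-parameter smoothing of the cusp thus extends to a proper
flat family $(Y_s,C_s)$ over a disc.

For small $s\neq0$ the surface $Y_s$ is smooth. Since $H^1(\Ocal_Y)=0$, we
have $H^1(\Ocal_{Y_s})=0$, and the trivialization of $\omega_Y$ extends to
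$\omega_{Y_s}$. Hence $Y_s$ is a K3 surface. It is projective, as
$C_s^2>0$. The curves $C_s$ form a smooth family with $C_0=C$.
\end{proof}

\section{Curves on del Pezzo surfaces}

\begin{numpar}\label{par:dp}
Let $X$ be a del Pezzo surface of degree $\delta$. We use two standard
facts.

First, a nef line bundle on $X$ has no higher cohomology. It is base point
free, unless $\delta=1$ and the bundle is $-K_X$.

Second, $|-K_X|$ contains an irreducible nodal curve if $\delta\geq2$, or
if $\delta=1$ and $X$ is general. For $\delta\geq3$ take a singular member
of a Lefschetz pencil, and for $\delta=2$ take the preimage of a general
tangent line to the branch quartic.

Fix such a curve $D$. Let $\nu:\Pbb^1\to X$ be its normalization, and
$p_1,p_2$ the two points over the node. Let $L$ be an ample line bundle
whose smooth members have genus $g\geq2$, and put
\[
e=-K_X\cdot L,\qquad k=\max(0,e-\delta-10).
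\]
The Hodge index theorem gives $e^2\geq\delta L^2=\delta(e+2g-2)$, so
$e>\delta$. Define
\[
V_D=\{f\in H^0(L):\ \operatorname{ord}_{p_1}\nu^*f\geq k\}.
\]
\end{numpar}

\begin{proposition}\label{prop:contact}
The space $V_D$ has codimension $k$ in $H^0(L)$. A general $f\in V_D$
defines a smooth curve $C$ adapted to $D$, with
\[
\tau(C,D)=(e-\delta+2,\,2^{[k]}).
\]
This curve is a K3 limit.
\end{proposition}

\begin{proof}
If $k=0$, the first two statements follow from Bertini's theorem. Suppose
$k\geq1$, so that $e-k-1=\delta+9$.

By Kodaira vanishing $H^1(L+K_X)=0$, so $H^0(L)\to H^0(L|_D)$ is
surjective. A section of $\nu^*L=\Ocal_{\Pbb^1}(e)$ that vanishes at $p_1$
comes from $D$ exactly when it also vanishes at $p_2$. Hence $V_D$ maps
onto
\[
H^0(\Pbb^1,\nu^*L(-kp_1-p_2))\cong H^0(\Ocal_{\Pbb^1}(\delta+9)).
\]
This space has dimension $e-k$, while $h^0(L|_D)=e$. That gives the
codimension.

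For general $f\in V_D$, the section $\nu^*f$ vanishes to order exactly $k$
at $p_1$ and exactly 1 at $p_2$, and its other zeros are simple. So $C$ is
smooth along $D$ and meets $D$ as (\ref{par:adapted}) requires.

The bundle $L+K_X$ is nef. Indeed, it is non-negative on $(-1)$-curves
because $L$ is ample. It is also effective, since $h^0(L+K_X)=g$, and so
it is non-negative on all other irreducible curves, which are nef. Its
anticanonical degree is $e-\delta\geq11$, so it is base point free. The
linear system given by $V_D$ contains $D+|L+K_X|$, and thus has no base
points off $D$. By Bertini's theorem $C$ is smooth. It is connected
because it is ample.

In all cases $3\leq e-\delta+2\leq k+12$. Lemma \ref{lem:cusps}(a) and
Theorem \ref{th:smooth} now show that $C$ is a K3 limit.
\end{proof}

\begin{numpar}
We next let $D$ move. The immersion $\nu$ has normal bundle
$N_\nu\cong\Ocal_{\Pbb^1}(\delta-2)$, and $H^1(N_\nu)=0$. So the
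irreducible nodal anticanonical curves with a marked branch form a smooth
variety of dimension $\delta-1$. Let $B$ be its component through $D$. The
tangent space to $B$ at $D$ is $H^0(N_\nu)$. By Proposition
\ref{prop:contact},
\[
I=\{(D',[f])\in B\times|L|:\ f\in V_{D'}\}
\]
is a projective bundle over $B$, of dimension $\dim|L|+\delta-1-k$.
\end{numpar}

\begin{proposition}\label{prop:rank}
The projection $\pi:I\to|L|$ is dominant if $k\leq\delta-1$. It is
generically finite onto its image if $k\geq\delta-1$.
\end{proposition}

\begin{proof}
We may assume $k\geq1$. Take local coordinates $u,v$ at the node so that
$D=\{uv=0\}$ and the marked branch is $v=0$. Trivialize $L$ near the node.
For general $f\in V_D$,
\[
f(u,0)=au^k+\cdots,\qquad f(0,v)=bv+\cdots.
\]
By the previous proof, $(a,b)$ is a general point of $\Cbb^2$.

A section $\sigma\in H^0(N_\nu)$ deforms the two branches, to first order,
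to $v=\epsilon\sigma_1(u)$ and $u=\epsilon\sigma_2(v)$. The $u$-coordinate
of the node becomes $\epsilon\sigma_2(0)$. Parametrize the deformed marked
branch starting from the new node. The restriction of $f$ to it is
\[
f(u+\epsilon\sigma_2(0),\epsilon\sigma_1(u))
=f(u,0)+\epsilon\bigl(f_u(u,0)\sigma_2(0)+f_v(u,0)\sigma_1(u)\bigr).
\]
Consequently the kernel and cokernel of $d\pi$ at $(D,[f])$ are those of
\[
\lambda:H^0(N_\nu)\to\Cbb[u]/(u^k),\qquad
\lambda(\sigma)=f_v(u,0)\sigma_1(u)+ka\,\sigma_2(0)u^{k-1}.
\]
Here $f_v(u,0)$ is a unit. We show that $\lambda$ has maximal rank.

Suppose $k\leq\delta-2$. The sections that vanish at $p_2$ form the
complete linear system of degree $\delta-3\geq k-1$. They take all values
modulo $u^k$ at $p_1$, so $\lambda$ is surjective.

Suppose $k\geq\delta-1$. An element of $\ker\lambda$ vanishes to order at
least $k-1$ at $p_1$. If $k\geq\delta$ this exceeds $\deg N_\nu$, so
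$\lambda$ is injective. If $k=\delta-1$, there is up to scale one non-zero
section $\sigma$ with this vanishing. It satisfies
$\sigma_1(u)=\alpha u^{k-1}+\cdots$ with $\alpha\neq0$, and
\[
\lambda(\sigma)=(b\alpha+ka\,\sigma_2(0))\,u^{k-1}.
\]
This is non-zero for general $(a,b)$. So $\lambda$ is injective, and in
this case bijective.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose first that $L=\Ocal_X(C)$ is ample and that $X$ has an irreducible
nodal anticanonical curve. By Propositions \ref{prop:contact} and
\ref{prop:rank}, the K3 limits in $|L|$ contain a non-empty locally closed
set of codimension
\[
\max(0,k-\delta+1)=\max(0,e-2\delta-9).
\]
This proves (b). If $e\leq2\delta+9$, the set is dense in $|L|$. Since
$\Kbar_g$ is closed, every smooth member of $|L|$ is then a K3 limit.

It remains to remove the two extra assumptions in (a). The curve $C$ is
nef, with $C^2>0$. If it is not ample, it is disjoint from a curve of
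negative square, which must be a $(-1)$-curve. Contracting that curve
preserves $e$ and increases $\delta$, so the hypothesis of (a) persists.
We may therefore assume that $C$ is ample.

Finally, if $\delta=1$, deform $X$ to a general del Pezzo surface of degree
1. The curve $C$ deforms along with it, because $H^1(\Ocal_X(C))=0$. So $C$
is a limit of K3 limits.
\end{proof}

\begin{remark}
Consider an irreducible plane curve of degree $d$ and geometric genus
$\geq2$, whose singularities are $r\leq8$ nodes in general position. Its
normalization lies on a del Pezzo surface with $\delta=9-r$ and
$e=3d-2r$. The hypothesis of Theorem A(a) becomes $d\leq9$, whatever the
value of $r$.
\end{remark}

\section{Plane curves and complete intersections}

\begin{proof}[Proof of Theorem B]
Here $\delta=9$ and $e=3d$, so Theorem A(a) applies when $d\leq9$.

A smooth plane curve of degree $d\geq4$ has a unique plane model of that
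degree, up to projective equivalence. These curves therefore form a locus
of dimension $g+3d-9$ in $\Mcal_g$. For $d\geq9$, Theorem A shows that the
K3 limits have codimension at most $3d-27$ in this locus. Their dimension
is thus at least $g+18$.

On the other hand, none of them lies on a K3 surface (\cite{GL}; see also
\cite[Theorem 4.10]{W3}). They belong to $\Kbar_g\setminus\Kcal_g$, which
has dimension at most $g+18$ by ($*$). Finally, $g+3d-9>g+18$ when
$d\geq10$.
\end{proof}

\begin{remark}
For $d=7,8,9$ the proof uses the cusps $(14,2^{[2]})$, $(17,2^{[5]})$ and
$(20,2^{[8]})$. When $d=9$, all 8 parameters of the nodal cubic are
needed.
\end{remark}

\begin{theorem}\label{th:ci}
Fix a multidegree $2\leq d_1\leq\dots\leq d_{n-1}=d$ for which complete
intersection curves in $\Pbb^n$ have genus $\geq2$. All smooth curves of
this multidegree are K3 limits if and only if it is one of the following:
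\begin{enumerate}
\item[(i)] $(d)$ with $d\leq9$;
\item[(ii)] $(2,d)$ with $d\leq6$;
\item[(iii)] $(3,d)$ with $d\leq5$;
\item[(iv)] $(2,2,d)$ with $d\leq4$;
\item[(v)] $(4,d)$, $(2,3,d)$ or $(2,2,2,d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The family is irreducible, so it is enough to consider its general member
$C$. This lies on a smooth surface $X$ of multidegree
$(d_1,\dots,d_{n-2})$. Put $s=d_1+\dots+d_{n-2}$.

If $s>n+1$, the Wahl map of $C$ is surjective \cite[Theorem 6.2]{W1}, so
$C$ is not a K3 limit. If $s=n+1$, then $X$ is a K3 surface, and we are in
case (v).

If $s<n+1$, then $X$ is a plane, a quadric, a cubic or an intersection of
two quadrics. Correspondingly,
\[
(\delta,e)=(9,3d),\quad(8,4d),\quad(3,3d),\quad(4,4d).
\]
The inequality $e\leq2\delta+9$ gives exactly (i)--(iv), and Theorem A(a)
applies to these.

For all larger $d$ one has $e\geq2\delta+12$. Since $\dim|C|=g+e-1$ and
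$h^1(\Theta_X)-h^0(\Theta_X)=10-2\delta$, the pairs $(X,C)$ then depend on
\[
g+e+9-2\delta\geq g+21
\]
parameters up to projective equivalence. An abstract curve comes from only
finitely many such pairs. Indeed, $\Ocal_C(1)$ is a root of $K_C$, the
embedding is linearly normal, and $X$ is cut out by the equations of $C$ of
degree $<d$. By ($*$), the general $C$ is not a K3 limit.
\end{proof}

\section{Hyperelliptic and trigonal curves}

\begin{lemma}\label{lem:upper}
The general hyperelliptic curve of genus $g\geq20$ is not a K3 limit.
Neither is the general trigonal curve of genus $g\geq18$.
\end{lemma}

\begin{proof}
The two loci are irreducible, of dimensions $2g-1$ and $2g+1$. By ($*$) we
need only consider $g=20$ and $g=18$ respectively, where the dimension is
$g+19$.

Suppose the locus lies in $\Kbar_g$. Then its general member lies on a K3
surface. Polarized K3 surfaces of Picard number $\geq2$ form countably many
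families of dimension $\leq18$. So a very general member $C$ lies on a K3
surface of Picard number one. As $C^2=38$ or $34$ is squarefree, $C$
generates the Picard group. By Lazarsfeld's theorem \cite{La}, $C$ then has
no linear series with negative Brill--Noether number. This is a
contradiction.
\end{proof}

\begin{numpar}\label{par:hyp}
To reach genus 19 for hyperelliptic curves we leave the class of del Pezzo
surfaces. Let $g\geq3$, and put
\[
i=\max(0,g-9),\qquad j=\max(0,g-6).
\]
Write $S_m$ for the space of binary forms of degree $m$ in $x_0,x_1$. View
$\Fbb_{g+1}$ as the compactified total space of $\Ocal_{\Pbb^1}(g+1)$, with
fiber coordinate $w$. For $h\in S_{g+1}$ and $f\in S_{2g+2-i-j}$, consider
the curve
\[
C_{h,f}:\quad w^2+hw+x_0^ix_1^jf=0.
\]
It is the double cover of $\Pbb^1$ with branch form
$P=h^2-4x_0^ix_1^jf$.
\end{numpar}

\begin{lemma}\label{lem:hyp}
For $3\leq g\leq19$, the general hyperelliptic curve of genus $g$ is
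isomorphic to $C_{h,f}$ with $(h,f)$ general.
\end{lemma}

\begin{proof}
It suffices to show that $(\gamma,h,f)\mapsto\gamma^*P$, with
$\gamma\in GL_2$, is a dominant map to $S_{2g+2}$. Choose $h$ and $f$ prime
to $x_0x_1$. Let $T$ be the image of the differential at $(1,h,f)$. Then
$T$ contains $hS_{g+1}$ and all multiples of $x_0^ix_1^j$.

The space $hS_{g+1}$ maps onto $S_{2g+2}$ modulo multiples of $x_0^ax_1^b$
whenever $a+b\leq g+2$. This settles $g\leq17$, where $i+j\leq g+2$.

For $g=18,19$ we have $i,j\geq1$. The space $T$ also contains
$x_1\,\partial P/\partial x_0$ and $x_0\,\partial P/\partial x_1$. Modulo
the elements already found, these are non-zero multiples of
\[
x_0^{i-1}x_1^{j+1}f\qquad\text{and}\qquad x_0^{i+1}x_1^{j-1}f.
\]
Hence $T$ contains all multiples of $x_0^{i-1}x_1^{j-1}$. Since
$i+j-2=2g-17\leq g+2$, we again get $T=S_{2g+2}$.
\end{proof}

\begin{proof}[Proof of Theorem C]
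The bounds are necessary by Lemma \ref{lem:upper}. For sufficiency it is
enough to treat a general curve in each locus.

A general trigonal curve lies on $\Fbb_0$ if $g$ is even and on $\Fbb_1$ if
$g$ is odd, as a trisection of the ruling. In both cases $\delta=8$ and
$e=g+8$. Theorem A(a) applies when $g\leq17$.

A general curve of genus 2 has bidegree $(2,3)$ on $\Fbb_0$, so Theorem
A(a) applies to it too. For hyperelliptic curves with $3\leq g\leq19$, take
$C=C_{h,f}$ as in Lemma \ref{lem:hyp}. Let $Z=\{w=0\}$, let $E$ be the
section at infinity, and let $F_0,F_1$ be the fibers $x_0=0$ and $x_1=0$.
Then
\[
D=E+F_0+Z+F_1
\]
is an anticanonical cycle, with $Z^2=g+1=-E^2$.

For general $h$ and $f$ the curve $C$ is adapted to $D$. It misses $E$. Its
contact orders at the nodes $Z\cap F_0$ and $Z\cap F_1$ are $i$ and $j$,
taken along $Z$. Also $C\cdot Z=2g+2$ and $C\cdot F_0=C\cdot F_1=2$.
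Therefore
\[
\tau(C,D)=(g+1,\,2^{[i+1]},\,g+1,\,2^{[j+1]}).
\]
By Lemma \ref{lem:cusps}(b) and Theorem \ref{th:smooth}, $C$ is a K3 limit.
\end{proof}

\end{document}
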